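\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbE}{\mathbb E}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Pluricanonical Hodge bundles and F-CohFTs]{Pluricanonical Hodge bundles and rank one F-cohomological field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

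\begin{document}

\begin{abstract}
In this paper we construct, for every $s\geq 1$, a topological complex vector bundle of rank $(2s-1)g$ on the moduli space of stable curves with a distinguished marked point. Its fibres consist of meromorphic $s$-differentials and, like the Hodge bundle, it splits along every separating boundary divisor. We then compute its Chern character. The even components are multiples of the classes $\theta_{2k}$ that distinguish rank one F-cohomological field theories from ordinary ones. This answers a question of Borot, Ragni and Rossi on the geometric origin of these classes. As a consequence, on compact type, every invertible rank one F-CohFT with flat unit is a multiplicative characteristic class of the single bundle with $s=2$, up to a factor $\alpha^g$. Moreover, we prove that for $s\geq 2$ no algebraic vector bundles have the same gluing property and the same Chern character.
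\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{Mum83} Mumford expressed the Chern character of the Hodge bundle on the moduli space of stable curves through kappa, psi and boundary classes, and found that it vanishes in positive even degrees. The Hodge bundle splits on the boundary, so its multiplicative characteristic classes are cohomological field theories (CohFTs). By Teleman's classification \cite{Tel12} they exhaust, up to normalization, the rank one CohFTs with flat unit.\\

F-cohomological field theories were introduced by Buryak and Rossi \cite{BR21}. In these theories one marked point, the root, is singled out, and the gluing axiom is only imposed at separating nodes. They produce integrable hierarchies which need not be Hamiltonian \cite{ABLR21}. The rank one theories play a central role in the classification of integrable deformations of the Riemann hierarchy \cite{BR25,BXY26}.\\

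A version of the Givental group acts on F-CohFTs \cite{ABLR23}, and its $R$-matrices are not subject to the symplectic condition. In rank one this gives a tautological class $\theta_m$ in every degree $m\geq 1$. Borot, Ragni and Rossi \cite{BRR26} proved that, on the moduli space of curves of compact type, every invertible rank one theory with flat unit has the form $\alpha^g\exp(\sum r_m\theta_m)$. In higher rank the same classes measure the ambiguity of the reconstruction from genus $0$.\\

For odd $m$ the class $\theta_m$ is, on compact type, a multiple of the Chern character of the Hodge bundle. For even $m$ it was only known through its formula. The introduction of \cite{BRR26} raises the question of whether the classes $\theta_{2k}$ also come from a natural geometric construction.\\

In this paper we give such a construction. Cut a stable curve at its separating nodes. Each piece $C_v$ has a preferred point $q_v$, namely the root or the node leading towards it. We show that, for $s\geq 1$, the spaces
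$$\bigoplus_v H^0\left(C_v,\omega_{C_v}^{s}((2s-1)q_v)\right)$$
are the fibres of a canonical topological vector bundle $\mbE^{(s)}$, which is additive under gluing. We compute its Chern character on the whole moduli space of stable curves and obtain, in particular,
$$\theta_{2k}=(2k)!\,\ch_{2k}\left(\mbE^{(2)}\right).$$
It follows that $\mbE^{(2)}$ plays for F-CohFTs the role that the Hodge bundle plays for CohFTs.\\

The closest earlier result is Chiodo's formula \cite{Chi08} for the algebraic bundles of pluridifferentials. It gives the desired classes on smooth curves, but its boundary coefficients do not depend on $s$, and additivity fails. We correct this in two steps. The first is a twist by components of the singular fibres, as in the theory of limit linear series \cite{EH86}. The second is a non-holomorphic modification along the boundary. It is modelled on the choice of a spectral cut for a Cauchy--Riemann operator on a long cylinder \cite{APS75}, although our proofs use no index theory.\\

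Finally we show that the second step cannot be made algebraic. Using Moriwaki's relative Bogomolov inequality \cite{Mor98}, we prove that $\ch_2$ of a system of algebraic vector bundles compatible with gluing is never a positive multiple of $\theta_2$. We do not decide whether negative multiples can occur.

\section{Rank one F-cohomological field theories}\label{section:FCohFT}

\noindent In this section we fix the notation and state the two results on tautological classes that we use. Moduli spaces are regarded as complex orbifolds, and cohomology is taken with complex coefficients.

\subsection{Rooted curves}

Let $X=\oM_{g,1+n}$, with universal curve $\pi:\cC\to X$, sections $x_0,\ldots,x_n$ and relative dualizing sheaf $\omega$. We call $x_0$ the \textit{root}. We put $\omega_{\log}=\omega(\sum_{i\geq 0} x_i)$ and $\kappa_m=\pi_*\left(c_1(\omega_{\log})^{m+1}\right)$.

A separating node $e$ cuts a stable curve $C$ in two parts. We denote by $C_e$ the part that does not contain the root. The \textit{type} of $e$ is the pair $\tau=(h,S)$ formed by the genus and the set of markings of $C_e$, and its \textit{size} is $2h+|S|$. We write $e<e'$ if $C_{e'}\subsetneq C_e$. In this case, by stability, $e'$ has strictly smaller size than $e$. If two distinct nodes $e,e'$ are not comparable, then $C_e$ and $C_{e'}$ are disjoint. This applies in particular to distinct nodes of the same type.

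The curves with a node of type $\tau$ form a divisor $\Delta_\tau\subset X$, whose normalization is the gluing map
$$\gl_\tau:X'\times X''\to X,\qquad X'=\oM_{g-h,1+(n-|S|+1)},\qquad X''=\oM_{h,1+|S|}.$$
It attaches the root $q$ of the second curve to the last marking $p$ of the first. Objects associated with the two factors will carry one or two primes. The normal bundle $N$ of $\gl_\tau$ has first Chern class $-\psi_p-\psi_q$.

For $m\geq 1$ let $\gamma_m=\left(\psi_p^m-(-\psi_q)^m\right)/(\psi_p+\psi_q)$ and define
\begin{equation}\label{eq:theta}
\theta_m=\kappa_m+(-\psi_0)^m-\sum_{i=1}^n\psi_i^m+\sum_\tau \gl_{\tau*}\gamma_m,\qquad \xi_m=\frac12\,\gl_{\mathrm{irr}*}\gamma_m,
\end{equation}
where $\gl_{\mathrm{irr}}$ identifies two markings $p,q$ on a curve of genus $g-1$. The classes $\theta_{2k}$ are those of \cite{BRR26}. The class $\xi_m$ vanishes on the locus $\Mct_{g,1+n}$ of curves of compact type.

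\subsection{Reconstruction in rank one}

A rank one F-CohFT with flat unit is a system of classes $\Omega_{g,1+n}\in H^{\mathrm{even}}(\oM_{g,1+n})$ with $\Omega_{0,1+2}=1$. They are required to be invariant under permutations of $x_1,\ldots,x_n$, to be compatible with pull-back along the maps forgetting these points, and to satisfy $\gl_\tau^*\Omega=\Omega'\otimes\Omega''$ for all $\tau$. The same axioms on the spaces $\Mct_{g,1+n}$ define a ctF-CohFT. The theory is \textit{invertible} if the degree $0$ part $\alpha$ of $\Omega_{1,1}$ is nonzero.

The following is Theorem A of \cite{BRR26} in rank one, combined with the formula given there for the action of the $R$-matrix $\exp(\sum r_mz^m)$.

\begin{theorem}[\cite{BRR26}]\label{theorem:BRR}
Every invertible rank one ctF-CohFT with flat unit has the form
$$\Omega_{g,1+n}=\alpha^g\exp\Big(\sum_{m\geq 1}r_m\theta_m\Big)$$
for unique $\alpha\in\mbC^*$ and $r_1,r_2,\ldots\in\mbC$.
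\end{theorem}

\subsection{The Mumford--Chiodo formula}

Let $B_m(x)$ be the Bernoulli polynomials and $B_m=B_m(0)$. We will need the case $r=1$ of the main theorem of \cite{Chi08}, which extends Mumford's computation.

\begin{theorem}[\cite{Mum83,Chi08}]\label{theorem:Chiodo}
For any integers $s,a_0,\ldots,a_n$ and any $m\geq 1$,
$$(m+1)!\,\ch_m R\pi_*\Big(\omega_{\log}^s\big(-\sum_{i=0}^n a_ix_i\big)\Big)=B_{m+1}(s)\kappa_m-\sum_{i=0}^nB_{m+1}(a_i)\psi_i^m+B_{m+1}\Big(\xi_m+\sum_\tau\gl_{\tau*}\gamma_m\Big).$$
\end{theorem}

\section{Pluricanonical Hodge bundles on the moduli space of rooted curves}\label{section:construction}

In this section we construct the bundles $\mbE^{(s)}$ and prove their gluing property. The integer $s\geq 1$ is fixed. We first define an algebraic bundle which is additive under gluing up to a twist by boundary divisors, and then remove the twist.

\subsection{Twisted pluridifferentials}

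Let $D_\tau\subset\cC$ be the divisor swept out by the subcurves $C_e$ with $e$ of type $\tau$. These subcurves are disjoint, so $D_\tau\cong X'\times\cC''$. Set
$$D=\sum_\tau D_\tau,\qquad \cK=\omega(2x_0-D),\qquad L=\cK^s(-x_0),\qquad H=\pi_*L.$$

Over $X'\times X''$ the universal curve is the union of (the pull-backs of) $\cC'$ and $\cC''$. Let $\Delta_p\subset X'$ be the divisor of nodes that separate $p$ from the root, and put $M=N\otimes\cO(\Delta_p)$. Omitting pull-backs from the base, we have
$$\omega|_{\cC'}=\omega'(p),\quad \cO(D)|_{\cC'}=\cO(D'+p),\qquad \omega|_{\cC''}=\omega''(q),\quad \cO(D)|_{\cC''}=\cO(D''-q)\otimes M.$$
In the last formula the nodes of $\cC''$ contribute $D''$, the nodes between the root and $p$ contribute $\Delta_p$, and the glued node contributes
\begin{equation}\label{eq:normal}
\cO(D_\tau)|_{D_\tau}=\cO(-q)\otimes N.
\end{equation}
Hence $\cK|_{\cC'}=\cK'$ and $\cK|_{\cC''}=\cK''\otimes M^{-1}$. Restriction to $\cC'$ therefore gives an exact sequence
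\begin{equation}\label{eq:sequence}
0\to L''\otimes M^{-s}\to L|_{\cC'\cup\,\cC''}\to L'\to 0.
\end{equation}

\begin{proposition}\label{proposition:H}
We have $R^1\pi_*L=0$, and $H$ is a vector bundle of rank $(2s-1)g$. The sections vanishing on $\cC'$ form a subbundle $F_\tau\subset\gl_\tau^*H$, with
\begin{equation}\label{eq:F}
F_\tau=H''\otimes M^{-s},\qquad \gl_\tau^*H/F_\tau=H'.
\end{equation}
\end{proposition}
\begin{proof}
We claim that $H^1(C,L)=0$ for every fibre $C$. By (\ref{eq:sequence}) and induction, we may assume that $C$ has no separating node. Then $L|_C=\omega_C^s((2s-1)x_0)$. If $C=\mathbb P^1$, this bundle has degree $-1$. Otherwise $\omega_C$ has nonnegative degree on every component. The Serre dual $\omega_C^{1-s}(-(2s-1)x_0)$ then has nonpositive degree on every component and negative degree on one, so it has no sections on the connected curve $C$. This proves the claim.

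Thus $H$ is locally free and commutes with base change. Its rank follows from $\deg L=2sg-1$, and (\ref{eq:F}) is the push-forward of (\ref{eq:sequence}).
\end{proof}

\subsection{Adapted frames}

Consider a small orbifold chart of $X$ centred at a curve $C$. The branches of $\sum_\tau\Delta_\tau$ are coordinate hyperplanes $\Delta_e=\{t_e=0\}$, indexed by the separating nodes of $C$. Each carries a subbundle $F_e\subset H|_{\Delta_e}$, consisting of the sections supported on $C_e$. On intersections of branches we have $F_{e'}\subset F_e$ if $e<e'$, while the $F_e$ of pairwise incomparable nodes are linearly independent.

We call a local holomorphic frame of $H$ \textit{adapted} if every $F_e$ is spanned by a subset of it. For an element $f$ of such a frame we put
$$I(f)=\{e\;|\;f|_{\Delta_e}\in F_e\}.$$
By the above, $I(f)$ is totally ordered, and if it contains $e$ then it contains all nodes between $e$ and the root.

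\begin{lemma}
Adapted frames exist near every point of $X$.
\end{lemma}
\begin{proof}
Starting from the nodes farthest from the root, choose a basis of the central fibre of $H$ such that each $F_e$ is spanned by a subset of it. Let $f$ be a basis vector, and let $e_1<\dots<e_k$ be the nodes with $f\in F_{e}$.

Extend $f$ to a section of $F_{e_k}$ over $\Delta_{e_k}$. Suppose that $f$ has been extended to $\bigcup_{j>i}\Delta_{e_j}$, with values in $F_{e_j}$ over $\Delta_{e_j}$. On the intersection of this union with $\Delta_{e_i}$ it takes values in $F_{e_i}$, so it extends to a section of $F_{e_i}$ over $\Delta_{e_i}$. After $k$ steps, extend $f$ arbitrarily to the chart. The resulting sections form a frame near the centre, and it is adapted by a count of ranks.
\end{proof}

\subsection{Definition of the bundles}

Consider the multiplicative function on $\mbC^*$
\begin{equation}\label{eq:w}
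w(t)=|t|^{s-\frac12}\,t^{-s}.
\end{equation}
Both $t\,w(t)$ and $w(t)^{-1}$ have absolute value $|t|^{1/2}$, so they extend continuously by zero to $t=0$. To an adapted frame $\{f\}$ we associate the frame
\begin{equation}\label{eq:frame}
\widetilde f=\prod_{e\in I(f)}w(t_e)\cdot f
\end{equation}
of $H$ over the complement of the divisors $\Delta_e$.

\begin{proposition}\label{proposition:transition}
The transition matrices between the frames (\ref{eq:frame}) extend to continuous invertible matrices across the boundary. The entry relating $\widetilde f_1$ and $\widetilde f_2$ vanishes on $\Delta_e$ whenever $e$ belongs to exactly one of $I(f_1)$ and $I(f_2)$.
\end{proposition}
\begin{proof}
Multiplying $t_e$ by a unit multiplies each $\widetilde f$ by a continuous nonvanishing function. So we may use the same $t_e$ for two adapted frames $\{f_1\}$ and $\{f_2\}$. Write $f_1=\sum a_{f_1f_2}f_2$. If $e\in I(f_1)\setminus I(f_2)$, then the holomorphic function $a_{f_1f_2}$ vanishes on $\Delta_e$, so it is divisible by $t_e$. The corresponding entry for the frames (\ref{eq:frame}) is therefore a holomorphic function times
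$$\prod_{e\in I(f_1)\setminus I(f_2)}t_e\,w(t_e)\prod_{e\in I(f_2)\setminus I(f_1)}w(t_e)^{-1}.$$
It is continuous and vanishes as stated. Exchanging the two frames shows that the inverse matrix is continuous too.
\end{proof}

We define the \textit{pluricanonical Hodge bundle} $\mbE^{(s)}=\mbE^{(s)}_{g,1+n}$ to be the topological complex vector bundle with local frames (\ref{eq:frame}). The definition involves no choices. It is hence equivariant for the automorphisms of the curves and for the permutations of $x_1,\ldots,x_n$, and gives an orbifold bundle of rank $(2s-1)g$ on $\oM_{g,1+n}$.

\subsection{Gluing and forgetful maps}

We will use the following observation several times. Let $Z$ be a divisor with local equations $t$. Then the line bundle with local frames $w(t)$ is topologically isomorphic to $\cO(sZ)$, because their transition functions differ by positive factors.

\begin{theorem}\label{theorem:gluing}
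There are isomorphisms of topological vector bundles
\begin{itemize}
\item[(i)] $\gl_\tau^*\mbE^{(s)}\cong (\mbE^{(s)})'\oplus(\mbE^{(s)})''$, for every type $\tau$,
\item[(ii)] $\phi^*\mbE^{(s)}_{g,1+n}\cong\mbE^{(s)}_{g,1+n+1}$, where $\phi$ forgets the last marking.
\end{itemize}
The fibre of $\mbE^{(s)}$ at a curve $C$ is $\bigoplus_vH^0(C_v,\omega^s_{C_v}((2s-1)q_v))$. Here the $C_v$ are the pieces obtained by cutting $C$ at its separating nodes, and $q_v\in C_v$ is the root or the node leading to it.
\end{theorem}
\begin{proof}
Restrict $\mbE^{(s)}$ to a branch $\Delta_e$ of type $\tau$. By Proposition \ref{proposition:transition} the transition matrices become block diagonal, with blocks $\{\widetilde f\;|\;e\notin I(f)\}$ and $\{\widetilde f\;|\;e\in I(f)\}$. So $\gl_\tau^*\mbE^{(s)}$ is a sum of two bundles.

If $e\notin I(f)$, then $I(f)$ consists of nodes of $\cC'$. For such a node $e'$, restriction to $\cC'$ maps $F_{e'}$ into $F'_{e'}$, and the map is onto by a count of ranks. The elements $f$ of the first block thus project to an adapted frame of $H'$ with the same sets $I(f)$. The first summand is therefore $(\mbE^{(s)})'$.

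The elements of the second block form a frame of $F_\tau=H''\otimes M^{-s}$. After trivializing $M$ locally, this is an adapted frame of $H''$. The set $I(f)$ consists of $I''(f)$, the node $e$ and the nodes separating $p$ from the root. In (\ref{eq:frame}), the factors indexed by $I''(f)$ turn $H''$ into $(\mbE^{(s)})''$. The other factors are common to the whole block, and they tensor it by a line bundle isomorphic to $N^s\otimes\cO(s\Delta_p)=M^s$. The second summand is therefore isomorphic to $(\mbE^{(s)})''$. This proves (i). The description of the fibres follows by induction, since $\mbE^{(s)}=H$ over curves without separating nodes.\\

For (ii), we mark the objects on $\oM_{g,1+n+1}$ by a plus sign. Let $c:\cC^+\to\phi^*\cC$ be the contraction. Its exceptional divisors are the rational tails $R_i$ carrying $x_i$ and $x_{n+1}$, for $0\leq i\leq n$. Let $Z_i$ be the image of $R_i$ in the base. Then
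$$\omega^+=c^*\omega\Big(\sum_{i\geq 0}R_i\Big),\qquad x_0^+=c^*x_0-R_0,\qquad D^+=c^*D+\sum_{i\geq 1}R_i+(\pi^*Z_0-R_0).$$
Hence $\cK^+=c^*\cK(-\pi^*Z_0)$ and $L^+=c^*L(R_0-s\pi^*Z_0)$, so that $H^+=\phi^*H(-sZ_0)$.

The subbundle $F^+$ is all of $H^+$ on $Z_0$ and is zero on $Z_i$ for $i\geq 1$. The remaining branches are the components of the reduced divisors $\phi^*\Delta_e$, and on them $F^+$ corresponds to $\phi^*F_e$. Let $t_0$ be a local equation of $Z_0$. An adapted frame $\{f\}$ of $H$ thus gives the adapted frame $\{t_0^s\,\phi^*f\}$ of $H^+$. As $w$ is multiplicative, the associated frame (\ref{eq:frame}) is $\{|t_0|^{s-1/2}\phi^*\widetilde f\}$. So the two bundles in (ii) differ by a line bundle with positive transition functions, which is trivial.
\end{proof}

\section{Chern character of the pluricanonical Hodge bundles}\label{section:ch}

In this section we identify $\ch_m(\mbE^{(s)})$ with a multiple of $\theta_m$, up to a term supported outside compact type. We then apply the result to F-CohFTs.

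\subsection{Modification along a divisor}

The divisors $\Delta_\tau$ can intersect themselves, so we need the following lemma for immersed divisors. Let $Y$ be a compact complex orbifold and $\Delta\subset Y$ a normal crossings divisor, with normalization $\nu:\widetilde\Delta\to Y$ and normal bundle $N$.

\begin{lemma}\label{lemma:modification}
Let $A$ and $B$ be topological vector bundles on $Y$, identified over $Y\setminus\Delta$, and let $F\subset\nu^*A$ be a subbundle. Suppose that near each point, with branches $\Delta_e=\{t_e=0\}$, there is a decomposition $A=A_0\oplus\bigoplus_eA_e$ such that
$$A_e|_{\Delta_e}=F|_{\Delta_e},\qquad B=A_0\oplus\bigoplus_ew(t_e)A_e.$$
Then
$$\ch B=\ch A+\nu_*\left(\ch F\cdot\frac{e^{s\,c_1(N)}-1}{c_1(N)}\right).$$
\end{lemma}
\begin{proof}
All local choices below are made invariant under the orbifold groups by averaging. Extend $\nu$ to a local diffeomorphism $\nu:U\to Y$ of a small closed disc bundle in $N$, and pull $F$ back to $U$. Data on $U$ are understood to be defined on a slightly larger disc bundle. Give $U$ the complex structure induced from $Y$, and let $t$ be the canonical section of $\cO_U(\widetilde\Delta)$.

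Since $w^{-1}$ is continuous, the identification of $A$ and $B$ extends to a map $A\to B$ on all of $Y$. Choose a map $j:F\to\nu^*A$ on $U$ which extends the inclusion and is such that, locally, $w(t)j$ extends to a continuous map to $\nu^*B$. These conditions are convex, and they are met locally by identifying $F$ with $A_e$. So $j$ exists by a partition of unity.

By compactness we may shrink $U$ so that, for each $y\in Y$, the map $\bigoplus_{u\in\nu^{-1}(y)}F_u\to A_y$ is injective. Another partition of unity gives a map $l:\nu^*A\to F$ with $l_uj_{u'}=\delta_{uu'}$ whenever $\nu(u)=\nu(u')$. The operators $P_u=j_ul_u$ on $A_y$ are idempotents, and $P_uP_{u'}=0$ for $u\neq u'$. Let $G$ be the bundle which equals $A$ outside $\Delta$ and is given locally by
$$G=\bigcap_u\ker P_u\oplus\bigoplus_u\im P_u\otimes\cO_U(s\widetilde\Delta).$$

We claim that $G\cong B$. Let $\rho$ be a continuous function on $U$ which is positive off the zero section, equals a Hermitian norm of $t$ near it, and equals $1$ near $\partial U$. Consider the automorphism
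$$1+\sum_u\left(\rho(u)^{s-\frac12}-1\right)P_u$$
of $A|_{Y\setminus\Delta}$. Near a point $y\in\Delta$ it carries $G$ to $K\oplus\bigoplus_ew(t_e)\im P_e$, where $e$ runs over the branches through $y$ and $K=\bigcap_e\ker P_e$. This bundle maps continuously to $B$, and we check that the map is invertible at $y$.

The map $A_y\to B_y$ kills the $A_e$ and is the identity on $A_0$, so it sends $K_y$ isomorphically onto $A_0$. The component of $w(t_e)j$ along $w(t_e)A_e$ is the identity at $y$. For $e'\neq e$, its component along $w(t_{e'})A_{e'}$ vanishes on $\Delta_{e'}\setminus\Delta_e$, and hence at $y$ by continuity. The map is thus block triangular with invertible diagonal blocks, which proves the claim.\\

The isomorphism class of $G$ does not change under homotopies of $(j,l)$, so we may assume that $A$, $F$, $j$ and $l$ are smooth. By a partition of unity, choose a connection on $A$ for which all the $P_u$ are parallel. Choose also a connection on $\cO_U(\widetilde\Delta)$ for which $t$ is flat near $\partial U$. Its first Chern form $\beta$ is a Thom form of $U$. Together they define a connection on $G$, with Chern character form
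$$\ch A+\sum_{u}\ch(\im P_u)\,(e^{s\beta}-1).$$
Writing $e^{s\beta}-1=\beta\cdot\frac{e^{s\beta}-1}{\beta}$ and applying the Thom isomorphism, we obtain the formula.
\end{proof}

\subsection{Computation of the Chern character}

\begin{theorem}\label{theorem:ch}
For all $s,m\geq 1$ we have, in $H^{2m}(\oM_{g,1+n})$,
\begin{equation}\label{eq:main}
\ch_m\left(\mbE^{(s)}\right)=\frac{B_{m+1}(s)\,\theta_m+B_{m+1}\,\xi_m}{(m+1)!}.
\end{equation}
In particular $\theta_{2k}=(2k)!\,\ch_{2k}(\mbE^{(2)})$ for all $k\geq 1$.
\end{theorem}
\begin{proof}
Fix a total order on the types such that smaller size implies smaller type, and write $\eta=c_1(N)=-\psi_p-\psi_q$. Let $L_0=\omega^s((2s-1)x_0)$, so that $L=L_0(-sD)$. We compare both $\mbE^{(s)}$ and $R\pi_*L_0$ with $H$.\\

The continuity of the transition matrices in Proposition \ref{proposition:transition} still holds if the product (\ref{eq:frame}) is restricted to the nodes whose type lies in a given set. We can therefore pass from $H$ to $\mbE^{(s)}$ one type at a time, in decreasing order. Let $A$ and $B$ be the bundles before and after the step for $\tau$. For a branch $e$ of $\Delta_\tau$, let $A_e$ be spanned by the frame elements with $e\in I(f)$. A set $I(f)$ contains at most one node of type $\tau$, so we get a decomposition as in Lemma \ref{lemma:modification}.

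If $e\in I(f)$, the elements of $I(f)$ of type greater than $\tau$ are exactly the nodes separating $p$ from the root. Hence the restrictions $A_e|_{\Delta_e}$ glue to a subbundle of $\gl_\tau^*A$ isomorphic to $F_\tau\otimes\cO(s\Delta_p)$. By (\ref{eq:F}) this is $H''\otimes N^{-s}$. Applying the lemma and summing over $\tau$, we find
\begin{equation}\label{eq:step1}
\ch\mbE^{(s)}=\ch H+\sum_\tau\gl_{\tau*}\left(\ch H''\cdot\frac{1-e^{-s\eta}}{\eta}\right).
\end{equation}

Next we pass from $L_0$ to $L$ by subtracting the divisors $D_\tau$ one copy at a time, in increasing order. The successive quotients are the restrictions to $D_\tau$ of
$$L_{\tau,j}=L_0\Big(-s\sum_{\tau'<\tau}D_{\tau'}-jD_\tau\Big),\qquad 0\leq j\leq s-1.$$
All nodes of $\cC''$ have type smaller than $\tau$. Conversely, a subcurve $C_{e'}$ of smaller type is either contained in $\cC''$ or disjoint from it. So $\sum_{\tau'<\tau}D_{\tau'}$ restricts to $D''$, and by (\ref{eq:normal})
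$$L_{\tau,j}|_{D_\tau}=(\omega'')^s\left((s+j)q-sD''\right)\otimes N^{-j}.$$
The first factor is obtained from $L''$ by forbidding poles of order $s+k$ at $q$, for $j<k\leq s-1$. The section $q$ does not meet $D''$, so the polar parts of order $s+k$ form a line bundle with first Chern class $-k\psi_q$. Grothendieck--Riemann--Roch for $\gl_\tau$ now gives
\begin{align*}
\ch R\pi_*L_0-\ch H&=\sum_\tau\gl_{\tau*}\left(\frac{1-e^{-\eta}}{\eta}\sum_{j=0}^{s-1}e^{-j\eta}\Big(\ch H''-\sum_{k=j+1}^{s-1}e^{-k\psi_q}\Big)\right)\\
&=\sum_\tau\gl_{\tau*}\left(\ch H''\cdot\frac{1-e^{-s\eta}}{\eta}-\sum_{k=1}^{s-1}e^{-k\psi_q}\,\frac{1-e^{-k\eta}}{\eta}\right).
\end{align*}
When we subtract this from (\ref{eq:step1}), the terms with $H$ and $H''$ cancel and we are left with
\begin{equation}\label{eq:step2}
\ch\mbE^{(s)}=\ch R\pi_*L_0+\sum_\tau\gl_{\tau*}\sum_{k=1}^{s-1}\frac{e^{k\psi_p}-e^{-k\psi_q}}{\psi_p+\psi_q}.
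\end{equation}
Since $(m+1)\sum_{k=1}^{s-1}k^m=B_{m+1}(s)-B_{m+1}$, the degree $m$ part of the last term is
$$\frac{B_{m+1}(s)-B_{m+1}}{(m+1)!}\sum_\tau\gl_{\tau*}\gamma_m.$$

Finally we apply Theorem \ref{theorem:Chiodo} to $L_0$, which has $a_0=1-s$ and $a_i=s$ for $i\geq 1$. Using $B_{m+1}(1-s)=(-1)^{m+1}B_{m+1}(s)$, we get
$$(m+1)!\,\ch_mR\pi_*L_0=B_{m+1}(s)\Big(\kappa_m+(-\psi_0)^m-\sum_{i=1}^n\psi_i^m\Big)+B_{m+1}\Big(\xi_m+\sum_\tau\gl_{\tau*}\gamma_m\Big).$$
Substituting in (\ref{eq:step2}) proves (\ref{eq:main}). The last statement follows from $B_{2k+1}=0$ and $B_{2k+1}(2)=2k+1$.
\end{proof}

For $s=1$, equation (\ref{eq:main}) is Mumford's formula for the Hodge bundle. In particular $\theta_1=12\lambda_1$ on compact type. The vanishing of $\theta_{2k}$ in genus $0$, noticed in \cite{BRR26}, now has the same explanation as that of the Hodge classes: the bundle has rank zero.

\begin{remark}
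None of the classes $\theta_{2k}$ is identically zero, or a polynomial in Hodge classes. Let $b_0=1$ and $b_g=\int_{\oM_{g,1}}\lambda_g\psi_0^{2g-2}$, so that $\sum b_gz^{2g}=\frac{z/2}{\sin(z/2)}$ by \cite{FP00}. For $g\geq 2$, equation (\ref{eq:theta}) and the string equation give
$$(2g-2)!\int_{\oM_{g,1}}\lambda_g\,\ch_{2g-2}\left(\mbE^{(2)}\right)=\sum_{h=0}^gb_hb_{g-h}=\frac{(2g-1)|B_{2g}|}{(2g)!}.$$
The integral would vanish for any class pulled back from $\oM_g$.
\end{remark}

\subsection{Rank one F-CohFTs as characteristic classes}

A series $Q(x)=\exp\left(\sum_{m\geq 1}Q_m\frac{x^m}{m!}\right)$ defines the multiplicative characteristic class $Q(V)=\exp\left(\sum_{m\geq 1}Q_m\ch_mV\right)$.

\begin{corollary}\label{corollary:classification}
For any $\alpha\in\mbC^*$ and $Q\in1+x\mbC[[x]]$, the classes
$$\Omega_{g,1+n}=\alpha^g\,Q\left(\mbE^{(2)}_{g,1+n}\right)\in H^{\mathrm{even}}(\oM_{g,1+n})$$
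form an F-CohFT with flat unit. Every invertible rank one ctF-CohFT with flat unit is the restriction of this theory for a unique pair $(\alpha,Q)$.
\end{corollary}
\begin{proof}
The axioms follow from Theorem \ref{theorem:gluing}. By Theorem \ref{theorem:ch}, the restriction of $\Omega$ to compact type is $\alpha^g\exp(\sum r_m\theta_m)$ with
$$r_m=\frac{B_{m+1}+m+1}{(m+1)!}\,Q_m.$$
The coefficient is never zero, because $B_{m+1}$ vanishes for even $m$ and is not an integer for odd $m$. We conclude by Theorem \ref{theorem:BRR}.
\end{proof}

The double ramification hierarchy of an F-CohFT depends only on its restriction to compact type (see \cite{BRR26}). Hence, for every invertible rank one theory with flat unit, the coefficients of the hierarchy are integrals over the double ramification cycle of $\lambda_g$, psi classes and Chern classes of $\mbE^{(2)}$.

\section{An obstruction for algebraic vector bundles}

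In this section we prove that the bundles $\mbE^{(s)}$, $s\geq 2$, cannot be replaced by algebraic ones. This holds even on compact type, and even if the direct sum in the gluing property is weakened to an extension.

\subsection{Relative Bogomolov inequality}

We will use the main result of \cite{Mor98} in the case of a one-dimensional base.

\begin{theorem}[\cite{Mor98}]\label{theorem:Moriwaki}
Let $\Sigma\to T$ be a surjective morphism with connected fibres from a smooth projective complex surface to a smooth projective curve, and let $V$ be an algebraic vector bundle of rank $r$ on $\Sigma$. If $V$ is semistable on some smooth fibre, then $\int_\Sigma\left(2r\,c_2(V)-(r-1)c_1(V)^2\right)\geq 0$.
\end{theorem}

\subsection{Algebraic systems compatible with gluing}

Let $V_g$, $g\geq 1$, be algebraic vector bundles on $\Mct_{g,1}$. We pull them back to $\Mct_{g,1+n}$ by forgetting $x_1,\ldots,x_n$, and set $V_0=0$. We say that they are \textit{compatible with gluing} if, for every $\tau=(h,S)$, the bundle $\gl_\tau^*V_g$ is an extension of $V_{g-h}$ and $V_h$, in either order. The Hodge bundles are an example.

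\begin{theorem}\label{theorem:obstruction}
Let $V_g$ be algebraic vector bundles compatible with gluing. Then $\ch_m(V_g)=v_m\theta_m$ for constants $v_m$ independent of $g$, and $v_2\leq 0$.
\end{theorem}
\begin{proof}
For fixed $m$, the classes $\exp(\ch_mV_g)$ form an invertible ctF-CohFT with flat unit. Applying Theorem \ref{theorem:BRR} and taking logarithms gives the first statement.\\

For the inequality we work in genus $2$ and view $\phi:\Mct_{2,1}\to\Mct_2$ as the universal curve. We may assume $V_2\neq 0$, since $\theta_2\neq0$ on $\Mct_{2,1}$ by the computation below. Let $C_0=E_1\cup E_2$ be a fibre made of two elliptic curves. When the root $x$ moves on $E_1$, the family of pointed curves $(E_1,x)$ is trivialized by translations, and $E_2$ does not move. So $V_2|_{E_1}$ is an extension of trivial bundles, and the same holds on $E_2$. Thus $V_2|_{C_0}$ is nef of degree $0$.

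Nefness passes to very general fibres, by \cite[Proposition 1.4.14]{Laz04} applied to the projectivization. A nef bundle of degree $0$ on a smooth curve is semistable. Hence $V_2|_C$ is semistable for some smooth curve $C$ of genus $2$.

The coarse space of $\Mct_2$ is that of $\mathcal A_2$, whose boundary in the Satake compactification has codimension $2$. Cutting with general hypersurfaces through $[C]$ and passing to a finite cover, we obtain a smooth projective curve $T\to\Mct_2$ through $[C]$ with $\int_T\lambda_1>0$. Let $\Sigma$ be a resolution of the corresponding family of curves. On $\Sigma$ the class $c_1(V_2)=12v_1\lambda_1$ is pulled back from $T$, so its square is zero. Theorem \ref{theorem:Moriwaki} then gives
$$v_2\int_\Sigma\theta_2=-\int_\Sigma c_2(V_2)\leq 0.$$

It remains to compute $\phi_*\theta_2$. We have $\phi_*\kappa_2=\phi_*\psi_0^2=\kappa_1$. On each component of a singular fibre, $\psi_p$ has degree $1$ and $\psi_q$ has degree $0$. The boundary term of (\ref{eq:theta}) therefore pushes forward to $2\delta_1$, where $\delta_1$ is the class of the boundary divisor. By Mumford's relation $12\lambda_1=\kappa_1+\delta_1$ on $\Mct_2$, we get $\phi_*\theta_2=24\lambda_1$. So $\int_\Sigma\theta_2>0$, and $v_2\leq 0$.
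\end{proof}

\begin{corollary}
For $s\geq 2$, no system of algebraic vector bundles compatible with gluing has the Chern character of $\mbE^{(s)}$.
\end{corollary}
\begin{proof}
By Theorem \ref{theorem:ch} such a system would have $v_2=\frac16B_3(s)=\frac{1}{12}s(s-1)(2s-1)>0$, which contradicts Theorem \ref{theorem:obstruction}.
\end{proof}

\end{document}
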